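\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\pp}{\pr^1\times\pr^1}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\VPS}{\mathrm{VPS}}

\begin{document}

\title[Three varieties of apolar subschemes]{Three varieties of apolar subschemes of toric surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal decompositions of a general form on a projective variety are
parametrized by a variety of apolar subschemes. Gallet, Ranestad and
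Villamizar determined this variety for forms of bidegree $(2,2)$ and $(3,3)$
on $\pp$ and for cubic forms on a cubic scroll. We give a short proof of their
theorem. Each case is reduced to one piece of linear algebra: a symplectic form
in four variables, an alternating $5\times5$ matrix, and an $8\times7$
catalecticant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ways of writing a form as a sum of powers of linear forms are the points of
a variety, which can sometimes be identified explicitly. Sylvester did this for
binary forms and cubic surfaces, Mukai \cite{Muk} for plane curves of small even
degree, and Ranestad and Schreyer \cite{RS} for cubic threefolds. Gallet,
Ranestad and Villamizar \cite{GRV} took up the question on toric surfaces; see
\cite{Gal} and \cite{Ven} for related work on toric apolarity.

Let $X$ be a smooth connected projective surface over $\C$. For a divisor class
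$B$ put $T_B=\HH^0(X,\cO_X(B))$ and $S_B=T_B^*$. For a subscheme $Z\subseteq X$
let $I_{Z,B}\subseteq T_B$ be the space of sections vanishing on $Z$. Fix a very
ample class $A$. We regard a form $f\in S_A$ as a linear function on $T_A$.

\begin{definition}
The scheme $Z$ is \emph{apolar} to $f$ if $f(I_{Z,A})=0$. The closure in
$\Hilb_r(X)$ of the set of reduced apolar schemes of length $r$ is denoted by
$\VPS_X([f],r)$.
\end{definition}

Put $I_{f,B}=\{g\in T_B : f(gT_{A-B})=0\}$. Since
$I_{Z,B}T_{A-B}\subseteq I_{Z,A}$, we have
\begin{equation}\label{eq:apolar}
 I_{Z,B}\subseteq I_{f,B}\qquad\text{whenever $Z$ is apolar to $f$.}
\end{equation}
Our aim is a simpler proof of the main theorem of \cite{GRV}.

\begin{theorem}[Gallet--Ranestad--Villamizar]\label{thm:main}
Let $f\in S_A$ be general.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} For $X=\pp$ and $A=(2,2)$, the variety $\VPS_X([f],4)$ is the
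blowup of a smooth linear complex in $G(2,4)$ along a rational normal quartic
curve.
\item\label{B} For $X=\pp$ and $A=(3,3)$, the variety $\VPS_X([f],6)$ is a
smooth Del Pezzo surface of degree $5$.
\item\label{C} For the cubic scroll $X=F_1\subseteq\pr^4$, with hyperplane class
$H$, and $A=3H$, the variety $\VPS_X([f],8)$ is the blowup of $\pr^2$ in $8$
distinct points.
\end{enumerate}
In each case no shorter scheme is apolar to $f$.
\end{theorem}

Section~\ref{prelim} contains two general lemmas, and the three parts are proved
in Sections~\ref{biquadratic}, \ref{bicubic} and~\ref{scroll}.

The only earlier proof we know is the original one. We keep its smoothness
argument and its three correspondences, which attach to an apolar scheme a pencil
of $(2,1)$-curves, a twisted cubic through five fixed points, and the ninth base
point of a pencil of plane cubics. Most of the work in \cite{GRV} goes into
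analysing these correspondences, and this is the part we replace.

In \ref{A} we write down the equation of the linear complex: it is $f$ applied to
the Jacobian of the pencil. The blowup is then recognized from its fibers. This
removes the study of a singular quartic scroll, of apolar schemes on reducible
curves, and of a Cremona transformation. In \ref{B} one Pfaffian matrix gives both
the Del Pezzo surface and the whole family of apolar schemes. Neither Kapranov's
theorem on twisted cubics nor the pentahedral theorem is assumed, and special
configurations of six points need no discussion. In \ref{C} the rank of one
pairing replaces the determinantal theory of secant varieties of elliptic curves,
and treats smooth and singular curves together.

Several tools are borrowed. Isotropic subspaces of a Pfaffian matrix are used to
produce apolar schemes in \cite[Lemma~1.8]{RS}, following Mukai, and the recovery
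of five points from linear syzygies is the idea of \cite[1.5]{RS}. The Jacobian
identity \eqref{eq:euler} is classical in elimination theory, see \cite{Jou}.
Lemma~\ref{lem:pairing} adapts Sylvester's argument for binary forms of odd
degree, in the spirit of the catalecticants of vector bundles in \cite{LO}.
Lemma~\ref{lem:blowup} is an easy case of criteria of Danilov \cite{Dan} and of
Ein and Shepherd-Barron \cite{ESB}; we prove it directly. Apart from textbook
algebraic geometry, the proofs rely only on Fogarty's theorem and on the
Hilbert--Burch and Buchsbaum--Eisenbud resolutions.

\section{Apolarity on a smooth surface}\label{prelim}

Let $n=\dim T_A$. Let $\cU\subseteq\Hilb_r(X)$ be the open set of schemes that
impose $r$ independent conditions on $T_A$, and let $V_f\subseteq\cU$ be the
closed subset of those apolar to $f$. In the three cases of
Theorem~\ref{thm:main} we have $(n,r)=(9,4)$, $(16,6)$ and $(22,8)$.

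\begin{lemma}\label{lem:general}
Fix a dense open set $\cU'\subseteq\Hilb_r(X)$, and let $f\in S_A$ be general.
\begin{enumerate}[label=(\roman*)]
\item $V_f$ is empty or smooth of pure dimension $3r-n$, and $V_f\cap\cU'$ is
dense in $V_f$.
\item If $3(r-1)<n$, no scheme of length less than $r$ is apolar to $f$.
\item If no scheme of length less than $r$ is apolar to $f$, then
$\VPS_X([f],r)$ is the closure of $V_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Fog}, $\Hilb_k(X)$ is smooth and irreducible of dimension $2k$. The
spaces $\HH^0(\cO_Z(A))^*$ form a vector bundle on it, with total space of
dimension $3k$. This total space maps to $S_A$, and the image of
$\HH^0(\cO_Z(A))^*$ consists of the forms to which $Z$ is apolar. This gives (ii).

Take $k=r$ and restrict the bundle to $\cU$. The fiber of the map over $f$ is
then $V_f$, so the first claim of (i) is generic smoothness. The second holds
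because the part of the bundle over $\cU\setminus\cU'$ has dimension less than
$3r$. In particular, reduced schemes are dense in $V_f$. Conversely, a reduced
apolar scheme outside $\cU$ has a proper subset with the same span, and this
subset is apolar. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\Phi\colon V\to Y$ be a morphism of smooth projective schemes of pure
dimension $m\in\{2,3\}$, with $Y$ connected. Let $D\subseteq Y$ be a nonempty
finite set if $m=2$, and a smooth irreducible curve if $m=3$. Suppose that, as
sets, the fibers over $D$ are irreducible curves and all other fibers have at
most one point. Then $V$ is the blowup of $Y$ along $D$.
\end{lemma}

\begin{proof}
The set $G=\Phi^{-1}(D)$ has dimension $m-1$, so every component of $V$ maps onto
$Y$. Hence $V$ is irreducible and $\Phi$ is birational. By Zariski's main theorem
it is an isomorphism over $Y\setminus D$. If $m=2$, then $\Phi$ is a composition
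of blowups of points \cite[V.5.4]{Har}. As the fibers are irreducible, exactly one
blowup takes place over each point of $D$.

Let $m=3$. Then $G$ is a prime divisor, and the ramification divisor of $\Phi$ is
$aG$ for some $a\ge0$. A general hyperplane section $Y'$ of $Y$ has smooth
preimage $V'$ by Bertini's theorem, and $V'\to Y'$ is a blowup by the case $m=2$.
Adjunction gives $K_{V'}=\Phi^*K_{Y'}+aG|_{V'}$. Intersecting with an exceptional
curve $e$ we get $-1=a(G\cdot e)$, so $a=1$.

Near a point of $G$, let $\epsilon$ be an equation of $G$. Take local coordinates
$y_1,y_2,y_3$ on $Y$ with $D=\{y_1=y_2=0\}$, and write $\Phi^*y_i=\epsilon b_i$
for $i=1,2$. Then
\[
 \Phi^*(dy_1\wedge dy_2)=\epsilon\,(b_1\,d\epsilon\wedge db_2
 +b_2\,db_1\wedge d\epsilon+\epsilon\,db_1\wedge db_2).
\]
The Jacobian determinant of $\Phi$ is $\epsilon$ times a unit, so $b_1$ or $b_2$
is a unit. Thus the ideal of $D$ becomes invertible on $V$, and $\Phi$ lifts to
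the blowup. The lift is birational, hence surjective, so it contracts none of the
irreducible curves $\Phi^{-1}(y)$, $y\in D$. It is therefore finite, and an
isomorphism by Zariski's main theorem.
\end{proof}

\section{Forms of bidegree $(2,2)$}\label{biquadratic}

Let $X=\pp$, embedded as a quadric in $\pr^3$, with coordinates $t_0,t_1$ of
bidegree $(1,0)$ and $u_0,u_1$ of bidegree $(0,1)$. For $f\in S_{2,2}$ and
$0\ne t\in T_{1,0}$ put
\[
 W=I_{f,(2,1)},\qquad W_t=W\cap tT_{1,1}.
\]
Write $\partial_i=\partial/\partial t_i$. For $g,h\in T_{2,1}$ let
$J(g,h)=\partial_0g\,\partial_1h-\partial_1g\,\partial_0h\in T_{2,2}$. Euler's
formula gives
\begin{equation}\label{eq:euler}
 t_0J(g,h)=2(g\,\partial_1h-h\,\partial_1g),\qquad
 t_1J(g,h)=2(h\,\partial_0g-g\,\partial_0h).
\end{equation}
Define an alternating form on $W$ by
\[
 \omega(g,h)=f\bigl(J(g,h)\bigr).
\]

\begin{lemma}\label{lem:22general}
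For general $f\in S_{2,2}$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item $I_{f,(1,1)}=I_{f,(2,0)}=I_{f,(0,2)}=0$.
\item $\dim W=4$, and $\dim W_t=2$ for all $t$.
\item The form $\omega$ is nondegenerate, and $[t]\mapsto W_t$ embeds $\pr^1$ as
a rational normal quartic $D\subseteq G(2,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is open, and it implies (ii). Indeed, $W$ is cut out in the
$6$-dimensional space $T_{2,1}$ by the two equations $f(u_0g)=f(u_1g)=0$. They
remain independent on the $4$-dimensional space $tT_{1,1}$, because no nonzero
product $tu$ lies in $I_{f,(1,1)}$.

On the open set where (i) holds, the morphisms $[t]\mapsto W_t$ form a family.
Their degree is constant, and the dimension of the span of the image is lower
semicontinuous, as is the rank of $\omega$. So it is enough to find one $f$
satisfying (i) and (iii).

Let $f(t_0^2u_1^2)=f(t_1^2u_0^2)=2$ and $f(t_0t_1u_0u_1)=-1$, and let $f$ vanish
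on the other monomials. The pairing $T_{2,0}\times T_{0,2}\to\C$ given by $f$ is
antidiagonal with entries $2,-1,2$. The pairing on $T_{1,1}$ has the two blocks
$\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. So (i) holds. A
basis of $W$ is
\[
 e_0=t_0^2u_0,\quad e_1=t_0^2u_1+2t_0t_1u_0,\quad
 e_2=t_1^2u_0+2t_0t_1u_1,\quad e_3=t_1^2u_1 .
\]
The only nonzero values $\omega(e_i,e_j)$ with $i<j$ are $\omega(e_0,e_3)=-4$ and
$\omega(e_1,e_2)=12$. Finally, $W_{t_0+at_1}$ is spanned by
$\sum a^ie_i=(t_0+at_1)^2(u_0+au_1)$ and its derivative with respect to $a$. Its
Pl\"ucker coordinates are $(1,2a,3a^2,a^2,2a^3,a^4)$, so (iii) holds.
\end{proof}

From now on $f$ is general. The pencils on which $\omega$ vanishes form a smooth
linear complex $Y\subseteq G(2,W)$.

\begin{lemma}\label{lem:gcd}
The greatest common divisor of a pencil in $W$ is constant or has bidegree
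$(1,0)$.
\end{lemma}

\begin{proof}
Write the pencil as $hP$, where $h$ is its greatest common divisor. If $h$ has
bidegree $(1,1)$ or $(2,0)$, then $P$ is $T_{1,0}$ or $T_{0,1}$, so $h$ lies in
$I_{f,(1,1)}$ or $I_{f,(2,0)}$. If $h$ has bidegree $(0,1)$, then $P$ and
$hT_{0,1}$ are orthogonal $2$-dimensional subspaces of the $3$-dimensional spaces
$T_{2,0}$ and $T_{0,2}$. Each case contradicts Lemma~\ref{lem:22general}(i).
\end{proof}

Since $I_{f,(1,1)}=0$, every apolar scheme spans $\pr^3$ and so has length at
least~$4$. An apolar scheme $Z$ of length $4$ imposes independent conditions on
$T_{1,1}$, hence on $T_{2,1}$, $T_{1,2}$ and $T_{2,2}$. It is also $2$-regular in
$\pr^3$, hence cut out by quadrics. Thus $V_f$ consists of all apolar schemes of
length $4$, and we have a morphism
\[
 \Phi\colon V_f\longrightarrow G(2,W),\qquad Z\mapsto I_{Z,(2,1)} .
\]
If $g$ and $h$ vanish on $Z$, then so does $J(g,h)$ by \eqref{eq:euler}, and
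therefore $\omega(g,h)=0$. So $\Phi$ maps $V_f$ to $Y$.

\begin{lemma}\label{lem:22closed}
$V_f$ is projective and equals $\VPS_X([f],4)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:general}(iii) it suffices to show that the closure of $V_f$
lies in $\cU$. Suppose that $Z$ is in the closure but not in $\cU$. The Hilbert
function of $Z\subseteq\pr^3$ increases strictly until it reaches $4$, so $Z$ is
contained in a line. This line lies on $X$. After exchanging the factors if
necessary, its equation is some $u\in T_{0,1}$. Then $u$ divides every
$(2,1)$-form vanishing on $Z$. By semicontinuity, a pencil in $W$ vanishes on
$Z$. This contradicts Lemma~\ref{lem:gcd}.
\end{proof}

\begin{proposition}\label{prop:fibers}
The fibers of $\Phi$ over $D$ are irreducible curves, and the other fibers have
at most one point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gcd}, a pencil outside $D$ has a finite base scheme. This
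scheme has length $4$, so it is the only possible point of the fiber.

Now consider $W_t=tP$. By the same lemma, the pencil $P\subseteq T_{1,1}$ has no
common factor, so its base scheme $z$ has length $2$. The space $PT_{0,1}$ has
dimension $4$, and hence equals $I_{z,(1,2)}$. It follows that
$tI_{z,(1,2)}\subseteq\ker f$. As $z$ is not apolar, $I_{z,(2,2)}\cap\ker f$ has
dimension $6$. Therefore
\[
 N=\bigl(I_{z,(2,2)}\cap\ker f\bigr)\big/\,tI_{z,(1,2)}
\]
has dimension $2$. We show that the fiber maps bijectively to $\pr(N)$.

Let $\Phi(Z)=W_t$. Then $t\cI_z\subseteq\cI_Z$, so $\cI_Z:t$ defines a subscheme
of $z$. If this were a proper subscheme, some nonzero $u\in T_{0,1}$ would vanish
on it, and $tu$ would vanish on $Z$. So $\cI_Z:t=\cI_z$, and in particular
$z\subseteq Z$. The $5$-dimensional space $I_{Z,(2,2)}$ thus gives a point of
$\pr(N)$, and this point determines $Z$. We obtain an injective morphism from the
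reduced fiber to $\pr(N)$.

Conversely, let $s\in I_{z,(2,2)}\cap\ker f$ be nonzero on the line
$\ell=\{t=0\}$. A general $s$ has this property, because $tT_{1,2}$ has dimension
$6$ and is not contained in $\ker f$. Define a finite scheme $Z$ by
$\cI_Z=t\cI_z+(s)$. The sheaf $\cI_Z/t\cI_z$ is generated by $s$, is killed by
$t$, and maps onto the ideal of $s|_\ell$ in $\cO_\ell$. So there is an exact
sequence
\[
 0\longrightarrow t\cI_z\longrightarrow\cI_Z\longrightarrow\cO_\ell(-2)
 \longrightarrow0 .
\]
It shows that $Z$ has length $\chi(\cO_X/t\cI_z)-\chi(\cO_\ell(-2))=3+1=4$, and
that $I_{Z,(2,2)}=tI_{z,(1,2)}+\C s\subseteq\ker f$. Thus $Z$ lies in the fiber
and maps to $[s]$. The fiber is projective, so its injective morphism to $\pr(N)$,
having dense image, is a homeomorphism.
\end{proof}

We obtain Theorem~\ref{thm:main}\ref{A} in the following form.

\begin{theorem}
For general $f\in S_{2,2}$, the variety $\VPS_X([f],4)$ is the blowup of the
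smooth linear complex $Y=\{\omega=0\}$ along the rational normal quartic~$D$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fibers}, $V_f$ is nonempty and
$D\subseteq\Phi(V_f)\subseteq Y$. By Lemmas~\ref{lem:general}
and~\ref{lem:22closed}, $V_f=\VPS_X([f],4)$ is smooth and projective of pure
dimension $3$. Now apply Lemma~\ref{lem:blowup}.
\end{proof}

\section{Forms of bidegree $(3,3)$}\label{bicubic}

Let $R$ be the coordinate ring of $\pr^3$ and $q\in R_2$ the equation of $X=\pp$.
Then $T_{k,k}=R_k/qR_{k-2}$, and a form $f\in S_{3,3}$ is a linear function on
$R_3$ vanishing on $qR_1$.

Fix a general alternating $5\times5$ matrix $M$ with entries in $R_1$. The locus
$\Gamma_0\subseteq\pr^3$ where $M$ has rank $2$ is a general linear section of
$G(2,5)\subseteq\pr^9$, so it consists of five points, no four coplanar. By the
Buchsbaum--Eisenbud resolution \cite[Theorem~2.1]{BE}, the five signed
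$4\times4$ Pfaffians $w_1,\dots,w_5$ of $M$ minimally generate the ideal of
$\Gamma_0$, and the rows of $M$ are a basis of their linear syzygies.

Put $W=\langle w_1,\dots,w_5\rangle$, and view $M$ as an alternating map
$W^*\times W^*\to R_1$. The linear syzygies are then the tensors
$M(a,\cdot)\in W\otimes R_1$ with $a\in W^*$. The variety
\[
 Y=\{\Lambda\in G(2,W^*) : M(\Lambda,\Lambda)=0\}
\]
is the intersection of $G(2,5)$ with four general hyperplanes. By Bertini's
theorem and adjunction it is a smooth Del Pezzo surface of degree $5$. For
$\Lambda\in Y$, let $C_\Lambda\subseteq\pr^3$ be the scheme defined by the net of
quadrics $\Lambda^\perp\subseteq W$.

\begin{lemma}\label{lem:minors}
Each net $\Lambda^\perp$ is spanned by the maximal minors of a $2\times3$ matrix
of linear forms. After moving $M$ by a general projectivity of $\pr^3$, the set
$\Gamma_0$ is disjoint from $X$, and $Z_\Lambda=C_\Lambda\cap X$ is finite for
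all $\Lambda\in Y$.
\end{lemma}

\begin{proof}
Choose a basis of $W^*$ whose first two vectors span $\Lambda$. Then $M_{12}=0$,
so $w_3,w_4,w_5$ are, up to sign, the maximal minors of
$(M_{ij})_{i\le2,\,j\ge3}$. These three independent quadrics have no common
factor, since otherwise $\Gamma_0$ would lie in the union of a plane and a point.
So $\dim C_\Lambda\le1$. Containing a given curve imposes at least three
conditions on a quadric, while $\dim Y=2$. Hence a general quadric meets every
$C_\Lambda$ in a finite scheme, and it misses $\Gamma_0$. All smooth quadrics are
projectively equivalent, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:33general}
For general $f\in S_{3,3}$, the projectivity in Lemma~\ref{lem:minors} can be
chosen so that
\begin{enumerate}[label=(\roman*)]
\item restriction to $X$ identifies $W$ with $I_{f,(2,2)}$;
\item the kernel of $W\otimes T_{1,1}\to T_{3,3}$ consists of the tensors
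$M(a,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the projectivity and construct $f$. Represent the points of
$\Gamma_0$ by vectors $p_1,\dots,p_5\in\C^4$ whose only linear relation is
$\sum p_i=0$, and put
\[
 f(h)=\sum_{i=1}^5\frac{h(p_i)}{q(p_i)}\qquad(h\in R_3).
\]
A quadric $g$ satisfies $f(gR_1)=0$ if and only if $g(p_i)/q(p_i)$ is independent
of $i$, that is, if and only if $g\in W\oplus\C q$. So $f\in S_{3,3}$ and (i)
holds. In a relation $\sum l_iw_i+lq=0$ with linear coefficients, $l$ vanishes on
$\Gamma_0$, so $l=0$. This gives (ii).

Since the columns of $M$ are independent, it follows that $W$ is the smallest
subspace $W'\subseteq W\oplus\C q$ such that all linear syzygies of
$W\oplus\C q$ lie in $W'\otimes R_1$. Thus $[f]$ determines $W$, hence
$\Gamma_0$, hence the projectivity up to finitely many choices. As
$\dim\mathrm{PGL}_4=15=\dim\pr(S_{3,3})$, a general $[f]$ arises in this way.
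\end{proof}

The next statement is Theorem~\ref{thm:main}\ref{B}.

\begin{theorem}
For general $f\in S_{3,3}$, no scheme of length less than $6$ is apolar to $f$,
and $\Lambda\mapsto Z_\Lambda$ is an isomorphism $Y\to\VPS_X([f],6)$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:general}(ii). By Lemma~\ref{lem:minors} and the
Hilbert--Burch theorem \cite[Theorem~20.15]{Eis}, each $Z=Z_\Lambda$ has a
resolution
\begin{equation}\label{eq:HB}
 0\longrightarrow\cO_X(-3,-3)^2\longrightarrow\cO_X(-2,-2)^3
 \longrightarrow\cI_Z\longrightarrow0 .
\end{equation}
Taking cohomology, we find that $Z$ has length $6$, that
$I_{Z,(2,2)}=\Lambda^\perp$, and that $I_{Z,(3,3)}=\Lambda^\perp T_{1,1}$ has
dimension $10$. So $Z\in V_f$ by Lemma~\ref{lem:33general}(i). Having constant
length, the schemes $Z_\Lambda$ form a flat family over $Y$. They define an
injective morphism $Y\to V_f$.

Six general points $Z$ of $X$ lie on a twisted cubic. It is not contained in $X$,
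because curves of bidegree $(2,1)$ or $(1,2)$ pass through only five general
points. So $Z$ is its intersection with $X$, and has a resolution \eqref{eq:HB}.
By Lemma~\ref{lem:general}(i), schemes with such a resolution are dense in $V_f$.
Let $Z\in V_f$ be one of them.

By \eqref{eq:apolar}, $I_{Z,(2,2)}=\Lambda^\perp$ for some $\Lambda\in G(2,W^*)$.
This net has two independent linear syzygies. By Lemma~\ref{lem:33general}(ii)
there is $\Lambda'\in G(2,W^*)$ with
$M(\Lambda',\cdot)\subseteq\Lambda^\perp\otimes R_1$, that is,
$M(\Lambda',\Lambda)=0$. If $\Lambda'\ne\Lambda$, the points $[a'\wedge a]$ with
$a'\in\Lambda'$ and $a\in\Lambda$ fill a plane or a quadric surface inside the
irreducible quintic surface $Y$, which is absurd. Hence $\Lambda=\Lambda'\in Y$
and $Z=Z_\Lambda$.

The image of $Y$ in $V_f$ is therefore dense, and it is closed. So $Y\to V_f$ is
bijective, and it is an isomorphism because $V_f$ is smooth. In particular $V_f$
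is projective, and equals $\VPS_X([f],6)$ by Lemma~\ref{lem:general}(iii).
\end{proof}

\section{Cubic forms on the cubic scroll}\label{scroll}

Let $\pi\colon X\to\pr^2$ be the blowup of a point $p$, with exceptional curve
$E$, and let $L$ be the class of a line. Then $H=2L-E$ and $A=6L-3E$. We identify
$T_{dL-mE}$ with the space of ternary forms of degree $d$ and multiplicity at
least $m$ at $p$. The spaces $T_A$, $T_{3L-E}$ and $T_{3L-2E}$ have dimensions
$22$, $9$ and $7$.

Call a pencil $K\subseteq T_{3L-E}$ \emph{good} if its members are integral plane
cubics and it has nine distinct base points $p,p_1,\dots,p_8$. Nonintegral cubics
have codimension $2$, so a general pencil of plane cubics is good once one of its
base points is moved to $p$. Thus good pencils form a dense open set in the
$14$-dimensional Grassmannian $G(2,T_{3L-E})$. The base scheme of a good pencil on
$X$ is $\Gamma_0=\{p_1,\dots,p_8\}$. We prove Theorem~\ref{thm:main}\ref{C} in
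the following form.

\begin{theorem}\label{thm:scroll}
For general $f\in S_A$, the space $I_{f,3L-E}$ is a good pencil, and
$\VPS_X([f],8)$ is the blowup of $\pr^2$ in its base points $p_1,\dots,p_8$.
\end{theorem}

A member $C$ of a good pencil is smooth at $p$, so we identify it with its strict
transform in $X$. Its dualizing sheaf is trivial. If $\mathcal M$ is torsion free
of rank one on $C$ and $\chi(\mathcal M)>0$, then
$\HH^1(\mathcal M)^*=\mathrm{Hom}(\mathcal M,\cO_C)=0$, since a nonzero map would
be injective with finite cokernel. So
\begin{equation}\label{eq:RR}
 h^0(\mathcal M)=\chi(\mathcal M)\qquad\text{if }\chi(\mathcal M)>0 .
\end{equation}
The classes $A$ and $3L$ have degrees $15$ and $9$ on $C$. Comparing dimensions
shows that $T_A\to\HH^0(\cO_C(A))$ and $T_{3L}\to\HH^0(\cO_C(3L))$ are onto.

Let $Z\subseteq C$ have length $8$. By \eqref{eq:RR} we have
$h^0(\cI_{Z/C}(A))=7$, so $Z\in\cU$. Also $h^0(\cI_{Z/C}(3L))=1$, so the plane
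cubics through $\pi(Z)$ form a pencil. Its base scheme $B_Z\subseteq C$ has length
$9$. The ideal of $Z$ in $B_Z$ has length one, and we call its support
$\psi(Z)\in\pr^2$ the \emph{residual point} of $Z$. For example,
$\psi(\Gamma_0)=p$.

\begin{lemma}\label{lem:good}
For general $f\in S_A$, the space $K=I_{f,3L-E}$ is a good pencil and $\Gamma_0$
is apolar to $f$.
\end{lemma}

\begin{proof}
The pairs $(K,f)$, with $K$ good and $\Gamma_0$ apolar to $f$, form an
irreducible variety of dimension $14+8=22$. They satisfy $K\subseteq I_{f,3L-E}$.
It suffices to find one pair with equality, for then the projection to $S_A$ is
injective on a dense open set, hence dominant.

All cubics through $\Gamma_0$ belong to $K$, so they are smooth at $p$. Hence
evaluation at $\Gamma_0$ is injective on $T_{3L-2E}$. Choose seven of the points
at which evaluation gives an isomorphism $T_{3L-2E}\to\C^7$, and let $f$ be the
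sum of the evaluations at these points. The pairing
$T_{3L-E}\times T_{3L-2E}\to\C$ defined by $f$ is nondegenerate on
$T_{3L-2E}\times T_{3L-2E}$. So it has rank $7$, and $\dim I_{f,3L-E}=2$.
\end{proof}

Let $f$ be general and $K=I_{f,3L-E}$. By Lemma~\ref{lem:general}(ii), no scheme
of length less than $8$ is apolar to $f$.

\begin{lemma}\label{lem:pairing}
For every member $C$ of $K$ and every point $x\in C$, exactly one apolar scheme
$Z\subseteq C$ of length $8$ has residual point $x$.
\end{lemma}

\begin{proof}
Since $C$ belongs to $K$, the function $f$ descends to $\HH^0(\cO_C(A))$. A scheme
$Z\subseteq C$ is apolar if and only if $f$ vanishes on $\HH^0(\cI_{Z/C}(A))$.

Let $\fm\subseteq\cO_C$ be the ideal sheaf of $x$, and let $\fm^{-1}$ be the sheaf
of rational functions $\varphi$ with $\varphi\fm\subseteq\cO_C$. As $C$ is
Gorenstein, $\fm^{-1}/\cO_C\cong\mathcal Ext^1(\cO_C/\fm,\cO_C)$ has length one,
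even if $x$ is singular. The subschemes of length $8$ with residual point $x$ are
exactly the schemes $Z_c$ given by
\[
 \cI_{Z_c/C}=c\cdot\fm^{-1}(-3L),\qquad 0\ne c\in\HH^0(\fm(3L)).
\]
Indeed, this ideal contains $(c)$, with quotient of length one at $x$. Conversely,
if $\psi(Z)=x$ and $c$ cuts out $B_Z$, then $\fm\,\cI_{Z/C}\subseteq(c)$. So
$Z\supseteq Z_c$, and the lengths agree.

Consider the pairing
\[
 \HH^0\bigl(\fm(3L)\bigr)\times\HH^0\bigl(\fm^{-1}(A-3L)\bigr)\longrightarrow\C,
 \qquad(c,b)\mapsto f(cb).
\]
By \eqref{eq:RR} the two spaces have dimensions $8$ and $7$. The scheme $Z_c$ is
apolar if and only if $c$ is in the left kernel. In the same way, a nonzero $b$ in
the right kernel would define an apolar scheme $Z'$ by
$\cI_{Z'/C}(A)=b\cdot\fm(3L)$. Its length would be $15-8=7$, which is impossible.
So the pairing has rank $7$, and the left kernel has dimension one.
\end{proof}

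\begin{proof}[Proof of Theorem~\ref{thm:scroll}]
Since $\dim T_{3L-E}=9$, every apolar scheme of length $8$ lies on a member of $K$
by \eqref{eq:apolar}. The schemes lying on members of $K$ form a closed subset of
$\Hilb_8(X)$, and we have seen that this subset is contained in $\cU$. So $V_f$ is
projective. By Lemma~\ref{lem:general} it equals $\VPS_X([f],8)$ and is smooth of
pure dimension $2$. A scheme $Z\ne\Gamma_0$ in $V_f$ lies on only one member of
$K$, which gives a morphism $\kappa\colon V_f\setminus\{\Gamma_0\}\to\pr(K)$.

The map $\psi\colon V_f\to\pr^2$ is a morphism. Indeed, the schemes
$\pi(Z)\cong Z$ form a flat family $\mathcal Z\subseteq V_f\times\pr^2$. The
pencils of cubics through them form a vector bundle, so the complete
intersections $B_Z$ form a flat family $\mathcal B\supseteq\mathcal Z$. The kernel
of $\cO_{\mathcal B}\to\cO_{\mathcal Z}$ is flat of length one over $V_f$, and its
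support is the graph of $\psi$.

Lemma~\ref{lem:pairing} now gives the fibers of $\psi$. A point other than
$p,p_1,\dots,p_8$ lies on one member of $K$, so it has one preimage. The only
preimage of $p$ is $\Gamma_0$, because $\Gamma_0$ is apolar, lies on every member,
and has residual point $p$. The fiber over $p_i$ does not contain $\Gamma_0$, and
$\kappa$ maps it bijectively onto $\pr(K)$, so it is an irreducible curve.
Lemma~\ref{lem:blowup} completes the proof.
\end{proof}

\begin{thebibliography}{GRV}

\bibitem[BE]{BE} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for
finite free resolutions, and some structure theorems for ideals of codimension
3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Da]{Dan} V.~I. Danilov, \emph{The decomposition of certain birational
morphisms}, Math. USSR-Izv. \textbf{16} (1981), 419--429.

\bibitem[ES]{ESB} L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona
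transformations}, Amer. J. Math. \textbf{111} (1989), 783--800.

\bibitem[Ei]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fo]{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[Ga]{Gal} M.~Ga{\l}\c{a}zka, \emph{Multigraded apolarity},
arXiv:1601.06211.

\bibitem[GRV]{GRV} M.~Gallet, K.~Ranestad and N.~Villamizar, \emph{Varieties of
apolar subschemes of toric surfaces}, Ark. Mat. \textbf{56} (2018), no.~1;
arXiv:1601.00694.

\bibitem[Ha]{Har} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem[Jo]{Jou} J.-P. Jouanolou, \emph{Formes d'inertie et r\'esultant: un
formulaire}, Adv. Math. \textbf{126} (1997), 119--250.

\bibitem[LO]{LO} J.~M. Landsberg and G.~Ottaviani, \emph{Equations for secant
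varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192}
(2013), 569--606.

\bibitem[Mu]{Muk} S.~Mukai, \emph{Fano 3-folds}, in: Complex projective geometry,
London Math. Soc. Lecture Note Ser. 179, Cambridge Univ. Press, 1992, 255--263.

\bibitem[RS]{RS} K.~Ranestad and F.-O. Schreyer, \emph{Varieties of sums of
powers}, J. Reine Angew. Math. \textbf{525} (2000), 147--181;
arXiv:math/9801110.

\bibitem[Ve]{Ven} E.~Ventura, \emph{Real rank boundaries and loci of forms},
arXiv:1708.03078.

\end{thebibliography}

\end{document}
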